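\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Prop}{Proposition}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Flux}{\mathrm{Flux}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{$C^1$-growth of iterations of symplectomorphisms\\ on negatively monotone manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sugimoto proved that the iterates of a non-trivial Hamiltonian diffeomorphism $\phi$ of a closed negatively monotone symplectic manifold eventually leave a small $C^1$-neighborhood of the identity. We prove that they leave every $C^1$-bounded set, at an explicit rate. If the manifold is simply connected, or if $c_1$ is a negative multiple of $[\omega]$ in cohomology, then $\max|d\phi^k|\ge c\sqrt{k/\log k}$ for all $k\ge2$. No semipositivity or non-degeneracy is assumed. We also treat symplectomorphisms in the identity component, and non-degenerate Hamiltonian diffeomorphisms of Calabi--Yau manifolds. The main tool is a bound for the winding of the differential of a symplectomorphism in terms of its Lipschitz constant.
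\end{abstract}

\section{Introduction}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n>0$ with a Riemannian metric. For a diffeomorphism $\psi$ of $M$ put
\begin{equation*}
L(\psi)=\max\Big\{\max_M|d\psi|,\ \max_M|d\psi^{-1}|\Big\},\qquad \Gamma_k(\psi)=L(\psi^k).
\end{equation*}
The sequence $\Gamma_k(\psi)$ is the growth sequence studied by Polterovich in \cite{P}. We write $\Symp(M,\omega)$ for the symplectomorphism group and $\Symp_0(M,\omega)$ for its identity component. A fixed point of $\psi\in\Symp_0(M,\omega)$ is \emph{of contractible type} if it traces a contractible loop under some symplectic isotopy from $\Id$ to $\psi$. When $\pi_2(M)=0$, Polterovich bounded $\Gamma_k(\psi)$ from below for every $\psi\ne\Id$ with such a fixed point. His bound depends on the isoperimetric behavior of $\omega$ on the universal cover. It has order $k$ for symplectically hyperbolic manifolds and order $\sqrt k$ for standard tori.

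Throughout this paper we assume that
\begin{equation}\label{mono}
c_1|_{\pi_2(M)}=\kappa\cdot\omega|_{\pi_2(M)}
\end{equation}
for some $\kappa\in\R$. The case $\kappa<0$ is the \emph{negatively monotone} one. Smooth hypersurfaces of degree greater than $n+2$ in $\mathbb{C}P^{n+1}$, $n\ge2$, are simply connected examples. Negatively monotone manifolds carry no Hamiltonian circle action (Ono \cite{O}) and no Hamiltonian torsion (Atallah--Shelukhin \cite{AS}). Sugimoto \cite{S} strengthened this: there is a small $C^1$-neighborhood of $\Id$ which contains only finitely many iterates of any Hamiltonian diffeomorphism other than $\Id$. He proved the same for $\Symp_0(M,\omega)$ when $\chi(M)\neq0$ or $\pi_1(M)$ has finite center. For recurrence in weaker metrics see \cite{CGG,AlS}. These results give no rate of growth. Our aim is to prove a growth theorem of Polterovich's type on all negatively monotone manifolds.

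Let $\rho$ be a closed $2$-form representing $c_1$ and put $\sigma=\rho-\kappa\omega$. By \eqref{mono}, the lift of $\sigma$ to the universal cover $\wt M$ has a primitive $\lambda$. We define
\begin{equation*}
\delta(\ell)=\sup\Big\{\Big|\int_c\lambda\Big|\ \Big|\ c\text{ is a loop in }\wt M\text{ of length at most }\ell\Big\}.
\end{equation*}
The integral is the $\sigma$-area of a spanning disc, so it is invariant under deck transformations. Hence $\delta$ is a finite non-decreasing function. It is $O(\ell)$ if $\sigma$ is exact on $M$. It is $O(\ell^2)$ if $\pi_1(M)$ satisfies a quadratic isoperimetric inequality, for example if $\pi_1(M)$ is finite, abelian or word hyperbolic.

We use the sign conventions of \cite{S}. A Hamiltonian $H$ generates a flow $\phi_H^t$ by $\omega(X_H,\cdot)=-dH$, and $\phi_H=\phi_H^1$. A $1$-periodic orbit $x$ with a capping disc $u$ has action $A_H=-\int u^*\omega+\int_0^1H_t(x(t))dt$, mean index $\mu$ and, if it is non-degenerate, Conley--Zehnder index $\mu_{CZ}$. A maximum of a $C^2$-small Morse function has $\mu_{CZ}=n$. The \emph{augmented indices}
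\begin{equation*}
\wh\mu(x)=\mu-2\kappa A_H,\qquad \wh\mu_{CZ}(x)=\mu_{CZ}-2\kappa A_H
\end{equation*}
do not depend on $u$. Up to a factor, $\wh\mu$ is the augmented action of Ginzburg--G\"urel \cite{GG}.

We can now state our results.

\begin{Thm}[$C^1$-growth]\label{T1}
Let $(M,\omega)$ be a closed connected negatively monotone symplectic manifold. Suppose that $\psi\in\Symp_0(M,\omega)\setminus\{\Id\}$ is Hamiltonian or, more generally, has a fixed point of contractible type. Then there is $C>0$ such that
\begin{equation}\label{main}
k\le C\Big(\Gamma_k(\psi)^2\log k+\delta\big(C\,\Gamma_k(\psi)\big)\Big)\qquad(k\ge2).
\end{equation}
In particular $\Gamma_k(\psi)\to+\infty$. If $c_1=\kappa[\omega]$ in $H^2(M;\R)$, or if $\pi_1(M)$ satisfies a quadratic isoperimetric inequality, then for some $c>0$
\begin{equation*}
\Gamma_k(\psi)\ge c\sqrt{\frac{k}{\log k}}\qquad(k\ge2).
\end{equation*}
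\end{Thm}

\begin{Thm}\label{T2}
Let $(M,\omega)$ be as in Theorem \ref{T1} and let $\psi$ be any element of $\Symp_0(M,\omega)\setminus\{\Id\}$.
\begin{enumerate}
\item If $\chi(M)\ne0$, the conclusions of Theorem \ref{T1} hold for $\psi$.
\item If $c_1=\kappa[\omega]$ in $H^2(M;\R)$, then $\Gamma_k(\psi)\ge c\,k^{1/4}$ for some $c>0$ and all $k\ge1$.
\item If the center of $\pi_1(M)$ has no element of infinite order, then $\Gamma_k(\psi)\to+\infty$.
\end{enumerate}
\end{Thm}

Thus, in both parts of the main theorem of \cite{S}, the small neighborhood can be replaced by $\{L\le R\}$ for arbitrarily large $R$. The method also applies when $\kappa\ge0$.

\begin{Thm}\label{T3}
Assume \eqref{mono} with any $\kappa\in\R$. If $H$ has two contractible $1$-periodic orbits with different values of $\wh\mu$, then \eqref{main} holds for $\psi=\phi_H$. In particular, \eqref{main} holds for every non-degenerate Hamiltonian diffeomorphism when $c_1|_{\pi_2(M)}=0$.
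\end{Thm}

\begin{Rem}
Rotations of $\mathbb{C}P^n$ show that Theorem \ref{T1} fails for $\kappa>0$. Translations of the second factor of $M\times T^2$ show that Theorem \ref{T2} needs some hypothesis. Every $M$ has Hamiltonian diffeomorphisms of linear growth \cite[1.4.C]{P}, so the best conceivable bound is $\Gamma_k\ge ck$. We neither prove nor disprove it. Our exponent $1/2$ is the one that \cite{P} gives for $T^{2n}$, $n\ge2$.
\end{Rem}

As in \cite{P}, we join two fixed points by a path $\gamma$ and follow its images. When $\pi_2(M)=0$, the action difference is the area enclosed by $\gamma$ and $\psi^k\gamma$, so $\psi^k\gamma$ must be long. In our setting this area is only defined modulo spheres, and the difference of augmented indices can instead be absorbed by the winding of $d\psi^k$ along $\gamma$. The winding involves second derivatives, and our task is to control it by $L(\psi^k)$ (Propositions \ref{P1} and \ref{P2}). Such rotation estimates are classical for planar bi-Lipschitz maps \cite{J,AIPS}. Here they come from Floer theory. If $F$ is a fixed Hamiltonian, then $F\circ\psi^{-1}$ is uniformly close to a function whose Hessian is $O(L(\psi)^2)$, and the low energy Floer complex is stable under uniformly small changes. We use this once at each dyadic scale.

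\section{Flux homomorphism and winding of the differential}
The flux of a symplectic isotopy $\{\psi^t\}_{0\le t\le1}$ with vector field $X_t$ is
\begin{equation*}
\Flux(\{\psi^t\})=\int_0^1[\iota_{X_t}\omega]\,dt\in H^1(M;\R).
\end{equation*}
If $\psi^0=\Id$ and the flux vanishes, then $\psi^1$ is Hamiltonian (Banyaga; see \cite{MS}). The lift of any symplectic isotopy to $\wt M$ is generated by a Hamiltonian on $\wt M$. In this section we allow such Hamiltonians. The quantities $A_H$ and $\wh\mu$ are defined for their $1$-periodic orbits in $\wt M$.

Fix a compatible almost complex structure $J_0$, its metric, and a unitary connection $\nabla$ on $TM$. Let $\rho$ be the first Chern form of $\nabla$. A change of these data changes lengths and $\Gamma_k$ by bounded factors, and changes $\sigma$ by an exact form. It therefore does not affect our theorems. We will work on products $X=M^m$ with the product structures. The form $\lambda$ on $\wt X$ is the sum of the forms $\lambda$ on the factors.

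We first recall the rotation quasimorphism (compare \cite{BG}). Let $A$ be a symplectic isomorphism between Hermitian spaces of complex dimension $e$. Write $A=A^{1,0}+A^{0,1}$ for its complex linear and antilinear parts. Since $|A^{1,0}v|^2-|A^{0,1}v|^2=|v|^2$, and the same holds for the transpose of $A$,
\begin{equation}\label{norms}
\|(A^{1,0})^{-1}\|\le1,\quad \|A^{0,1}(A^{1,0})^{-1}\|<1,\quad\|(A^{1,0})^{-1}A^{0,1}\|<1 .
\end{equation}
Put $\Delta(A)=\det A^{1,0}/|\det A^{1,0}|$, a unitary map between the determinant lines. We have $(AB)^{1,0}=A^{1,0}(1+Z)B^{1,0}$, where $Z=(A^{1,0})^{-1}A^{0,1}B^{0,1}(B^{1,0})^{-1}$ has norm less than $1$. Hence
\begin{equation}\label{defect}
\Delta(AB)=\Delta(A)\Delta(B)\exp(i\pi\epsilon(A,B)),\qquad|\epsilon(A,B)|<e/2,
\end{equation}
with the smooth function $\epsilon=\pi^{-1}\operatorname{Im}\operatorname{tr}\log(1+Z)$.

\begin{Def}
The \emph{winding form} of a symplectomorphism $\psi$ is the real $1$-form $\beta_\psi$ given by
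\begin{equation*}
\nabla\Delta(d\psi)=i\pi\,\beta_\psi\otimes\Delta(d\psi).
\end{equation*}
Let $H$ be a Hamiltonian, $z\in\wt X$ and $\tau(t)=\phi_H^t(z)$. Let $\pi w_H(z)$ be the total change of the argument of $\Delta(d_z\phi_H^t)$, $0\le t\le 1$, in a parallel frame along $\tau$. We put
\begin{equation*}
I_H(z)=-w_H(z)-2\int_\tau\lambda-2\kappa\int_0^1H_t(\tau(t))\,dt.
\end{equation*}
\end{Def}

Combinations of action and winding of this kind appear in the work of Py \cite{Py}. We write $H*K$ for the concatenation which runs first $H$ and then $K$, reparametrized to vanish near the endpoints and the junction. We write $H^-_t=-H_{1-t}$ for the reversed Hamiltonian.

\begin{Lem}\label{LI}
On $X=M^m$ the following hold.
\begin{enumerate}
\item $|w_{H*K}(z)-w_H(z)-w_K(\phi_Hz)|\le nm$, and likewise for $I$.
\item If $\Psi$ is a symplectomorphism of $X$ and $\tau$ is the trajectory of $K\circ\Psi$ starting at $z$, then
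\begin{equation*}
\Big|w_K(\Psi z)-w_{K\circ\Psi}(z)-\int_\tau\beta_\Psi\Big|\le2nm.
\end{equation*}
\item If each $H_t$ depends on at most two factors of $X$, then
\begin{equation*}
|w_H|\le C\int_0^1\max\big(|dH_t|+|\nabla dH_t|\big)dt
\end{equation*}
with $C$ independent of $m$ and $H$.
\item If $z$ lies on a $1$-periodic orbit in $\wt X$, then $|I_H(z)-\wh\mu(z)|\le nm$. If the orbit is non-degenerate, then $|I_H(z)-\wh\mu_{CZ}(z)|\le2nm$.
\item $d\beta_\psi=-2(\psi^*\rho-\rho)$, and on $\wt X$ we have $dI_H=-\beta_{\phi_H}-2(\phi_H^*\lambda-\lambda)$.
\end{enumerate}
\end{Lem}
Part 1 follows from \eqref{defect}. For part 2, apply \eqref{defect} to both sides of
\begin{equation*}
d_{\Psi z}\phi_K^t\circ d_z\Psi=d_{\tau(t)}\Psi\circ d_z\phi^t_{K\circ\Psi}.
\end{equation*}
In a parallel frame the linearized flow solves $\dot A=SA$, where $\|S\|\le C(|dH_t|+|\nabla dH_t|)$. Under the assumption of part 3, $S$ acts only in two factors. The derivative of $\arg\Delta(A)$ is $\operatorname{Im}\operatorname{tr}(S^{1,0}+S^{0,1}A^{0,1}(A^{1,0})^{-1})$, so part 3 follows from \eqref{norms}.

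For part 4, take a capping disc $u$. By the holonomy formula, the winding in a unitary frame over $u$ is $w=w_H(z)+2\int_u\rho$. The mean index is minus the homogenization of $w$. Hence $|w+\mu|\le nm$ by \eqref{defect}. Stokes' theorem gives $I_H(z)=-w-2\kappa A_H$. This and $|\mu-\mu_{CZ}|\le nm$ (see \cite{SZ}) prove part 4.

The first formula of part 5 computes the curvature of the line bundle $\mathrm{Hom}(\det TX,\psi^*\det TX)$ from its unit section $\Delta(d\psi)$. For the second, put $\Phi(t,z)=\phi_H^t(z)$. In the same way, the section $\Delta(d_z\phi_H^t)$ defines a $1$-form $\mathcal B$ on $[0,1]\times X$ with
\begin{equation}\label{dB}
d\mathcal B=-2(\Phi^*\rho-\rho).
\end{equation}
On $[0,1]\times\wt X$ we have $\Phi^*\omega-\omega=d\big((H_t\circ\Phi)dt\big)$. Therefore
\begin{equation*}
-\mathcal B-2(\Phi^*\lambda-\lambda)-2\kappa(H_t\circ\Phi)\,dt
\end{equation*}
is closed. It restricts to zero on $\{0\}\times\wt X$, and its integral over $[0,1]\times\{z\}$ is $I_H(z)$. So its restriction to $\{1\}\times\wt X$ is $dI_H$. This completes the proof of Lemma \ref{LI}.

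\medskip
We record two consequences. Let $\wt\psi$ be a lift of $\psi\in\Symp(M,\omega)$. By part 5, $\beta_\psi+2(\wt\psi^*\lambda-\lambda)$ is closed on $\wt M$. So every loop $c$ in $\wt M$ satisfies
\begin{equation}\label{loop}
\Big|\int_c(\beta_\psi-2\lambda)\Big|\le2\delta\big(\mathrm{length}(\wt\psi c)\big).
\end{equation}
Next, extend a symplectic isotopy from $\Id$ to $\psi$ by $\psi^{t+1}=\psi^t\psi$. For a loop $\gamma$ in $M$, consider the cylinder $Z_k(t,s)=\psi^t(\gamma(s))$, $0\le t\le k$. Integrating \eqref{dB} gives
\begin{equation}\label{fluxeq}
\int_\gamma\beta_{\psi^k}=-2\kappa k\,\big\langle\Flux(\{\psi^t\}_{0\le t\le1}),\gamma\big\rangle-2\int_{Z_k}\sigma .
\end{equation}

\section{Low energy Floer complex and mean index}
Global Floer theory enters Theorems \ref{T1} and \ref{T2} only through the following statement. It is a consequence of spectrality and of the non-degeneracy of the spectral norm \cite{Oh,U}.

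\begin{Lem}[{\cite[Lemma 2]{S}}]\label{LS}
Let $M$ be negatively monotone and $\phi_H\neq\Id$. Then $H$ has capped $1$-periodic orbits $z,w$ with $\mu(z)\ge0\ge\mu(w)$ and $A_H(z)>A_H(w)$.
\end{Lem}

The rest of this section takes place below the energy of sphere bubbling, following the idea of Chekanov \cite{C}. It uses only classical transversality, compactness and gluing \cite{FHS,HS}, and it is valid for every $\kappa$.

Fix $x\in M$, and choose $J_0$ and $\nabla$ standard in a Darboux chart centered at $x$. Let $B(r)$ be the open ball of radius $r$ in this chart. Choose $\hbar>0$ smaller than the area of every non-constant $J_0$-holomorphic sphere, with $|\kappa|\hbar\le1$. Then choose $r_0>0$ so that the chart contains the closure of $U=B(3r_0)$ and
\begin{equation*}
r_0^2\le4\hbar,\qquad|\kappa|\pi r_0^2\le\tfrac12 .
\end{equation*}
We identify $U$ with one of its lifts to $\wt M$.

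Let $H$ be a non-degenerate $1$-periodic Hamiltonian on $X=M^m$, and let $J=\{J_t\}$ be a loop of compatible almost complex structures. We call $(H,J)$ \emph{admissible} if no $J_t$ has a non-constant holomorphic sphere of area at most $\hbar$, and all finite energy solutions of
\begin{equation*}
\partial_su+J_t(\partial_tu-X_{H_t}(u))=0
\end{equation*}
with contractible ends are regular. The first condition is open by Gromov compactness, and the second is generic.

Let $\Lambda$ be the ring of sums $\sum_iT^{a_i}$ with coefficients in $\mathbb Z/2$, where $a_i\ge0$ and only finitely many $a_i$ lie below any given bound. It is a valuation ring, the valuation being the least exponent. Let $CF(H)$ be the free $\Lambda$-module on the contractible $1$-periodic orbits. We grade it by real numbers:
\begin{equation*}
\deg(T^az)=\wh\mu_{CZ}(z)-2\kappa a .
\end{equation*}
Define $Dz=\sum_uT^{E(u)}z_u$. Here $u$ runs over the Floer cylinders starting at $z$, modulo translation, of index one and energy $E(u)<\hbar$, and $z_u$ is the other end of $u$. No sphere bubbles off at these energies. Thus the sum is finite and $D^2\equiv0\bmod T^\hbar$. Since energy equals the drop of action, $D$ is homogeneous of degree $-1$.

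\begin{Def}
Let $0<E\le\hbar$. A \emph{survivor of level $E$ and degree $\alpha$} for $(H,J)$ consists of a homogeneous element $c\in CF(H)$ of degree $\alpha$ and a linear map $\xi:CF(H)\to\Lambda$ such that
\begin{equation*}
Dc\equiv0,\quad\xi D\equiv0\pmod{T^E},\qquad\xi(c)\text{ is a unit}.
\end{equation*}
A possibly degenerate Hamiltonian $H$ is \emph{$(E,\alpha)$-persistent} if there are admissible pairs $(H_i,J_i)$ with survivors of level $E$ and degree $\alpha_i$ such that $H_i\to H$ in $C^\infty$ and $\alpha_i\to\alpha$.
\end{Def}

Two Hamiltonians are called \emph{equivalent} if their flows are homotopic with fixed endpoints and their integrals over $[0,1]\times X$ agree. For example, inserting $F*F^-$ into a concatenation gives an equivalent Hamiltonian.

\begin{Lem}\label{LP}
Let $H$ be an $(E,\alpha)$-persistent Hamiltonian on $X=M^m$.
\begin{enumerate}
\item $H$ has a contractible $1$-periodic orbit on whose lifts $|I_H-\alpha|\le2nm$.
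\item Every Hamiltonian equivalent to $H$ is $(E,\alpha)$-persistent.
\item If $K$ is $(E,\alpha')$-persistent on $M$, then $H\oplus K$ is $(E,\alpha+\alpha')$-persistent on $M^{m+1}$.
\item If $\int_0^1\max_X|H_t-K_t|dt<E/8$, then $K$ is $(E/4,\alpha')$-persistent for some $\alpha'$ with $|\alpha'-\alpha|\le1$.
\end{enumerate}
\end{Lem}
In a survivor of $H_i$, some coefficient of $c$ is a unit. The corresponding orbit has $\wh\mu_{CZ}=\alpha_i$. Lemma \ref{LI} (4) and passage to a limit give part 1.

Equivalent Hamiltonians differ by a contractible Hamiltonian loop $\ell^t$ whose Hamiltonian has total integral zero. The map $u(s,t)\mapsto\ell^t(u(s,t))$ identifies the Floer cylinders for $J_t$ with those for $\ell^t_*J_t$, and it preserves actions and indices (see \cite[Chapter 12]{MS2}). It also preserves admissibility. This gives part 2.

A product of admissible pairs is admissible, because holomorphic spheres, Floer cylinders and linearized operators all split. A product cylinder of index one is independent of $s$ in exactly one of the two factors. So the differential is $D\otimes1+1\otimes D$, and tensor products of survivors are survivors. This gives part 3.

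For part 4 put $\eta=E/8$. Choose admissible pairs $(K_i,J_i')$ with $K_i\to K$. We take $J_i'$ so close to $J_i$ that the homotopies between them which we use have no spheres of area at most $\hbar$. Fix a large $i$ and omit it from the notation. For a monotone linear interpolation from $H$ to $K$, a continuation cylinder from $z$ to $z'$ has energy at most
\begin{equation*}
a=A_H(z)-A_K(z')+\eta,
\end{equation*}
where the cappings correspond through the cylinder. Counting cylinders of index zero and $a<\hbar$ with weight $T^a$ defines a map $\Phi:CF(H)\to CF(K)$ of degree $-2\kappa\eta$. Define $\Phi'$ in the opposite direction in the same way. In the usual homotopy between the composite and the constant homotopy, energy is at most the drop of action plus $2\eta$. Hence, modulo $T^\hbar$, both maps commute with $D$, and
\begin{equation*}
\Phi'\Phi\equiv T^{2\eta}+DS+SD
\end{equation*}
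for some $S$. Let $(c,\xi)$ be a survivor for $H$, and put $c_1=\Phi c$ and $\xi_1=\xi\Phi'$. Then $Dc_1\equiv0$ and $\xi_1D\equiv0$ modulo $T^E$, and $\xi_1(c_1)$ has valuation $2\eta=E/4$.

We now recover a unit pairing at a lower level. Gaussian elimination with pivots of least valuation (compare \cite{UZ}) gives two homogeneous bases $\{p_j\}$, $\{q_j\}$ of $CF(K)$ with $Dp_j=T^{l_j}q_j$, where $l_j\in[0,\infty]$ and $T^\infty=0$. If $l_j<E/2$, then $D^2p_j\equiv0$ and $\xi_1Dp_j\equiv0$ modulo $T^E$ show that $Dq_j$ and $\xi_1(q_j)$ vanish modulo $T^{E/2}$. Expand $c_1$ in the basis $\{q_j\}$ and delete the terms with $l_j<E/2$. The resulting element $c_2$ satisfies $Dc_2\equiv0\bmod T^{E/2}$, and $\xi_1(c_2)$ still has valuation $E/4$.

Let $v$ be the least valuation of a coefficient of $c_2$, attained at $q_{j_0}$. Then $0\le v\le E/4$ and $l_{j_0}\ge E/2$. So $T^{-v}c_2$ and the dual basis element $q_{j_0}^*$ form a survivor of level $E/4$. Its degree differs from that of $c$ by $2|\kappa||v-\eta|\le1$. Passing to a subsequence in $i$ completes the proof of Lemma \ref{LP}.

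\medskip
Next we construct persistent Hamiltonians. Let $0<r\le r_0$ and $\nu\in\mathbb N$. Choose a smooth convex function $h$ with $h'=-(\nu+\frac12)$ on $[0,\pi r^2/2]$ and $h=0$ on $[3\pi r^2/4,\infty)$. Define $b_{r,\nu}(z)=h(\pi|z|^2)$ on $B(r)$ and extend it by zero. Let $\alpha_{r,\nu}=n(2\nu+1)-2\kappa h(0)$. This is $\wh\mu_{CZ}$ of the constant orbit at the center.

\begin{Lem}\label{LB}
The Hamiltonian $b=b_{r,\nu}$ is $(r^2/4,\alpha_{r,\nu})$-persistent. Moreover, $\alpha_{r,\nu}\ge\nu$, and $I_b\le\alpha_{r,\nu}+C$ on $U\subset\wt M$ with $C$ independent of $r$ and $\nu$.
\end{Lem}
The flow is $z\mapsto e^{2\pi ih't}z$. A neighborhood of the closure of $B(r/2)$ is invariant, and the time-one map there is $-\Id$. Perturb $b$ outside such a neighborhood to make it non-degenerate. Every orbit other than the center lies outside the closure of $B(r/2)$. A Floer cylinder contained in this closed ball has both ends at the center and has zero energy. So we obtain an admissible pair by perturbing $J_0$ only outside the ball.

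Let $u$ be a non-constant cylinder with an end at the center. On $u^{-1}(B(r/2))$, the map $v(s,t)=e^{2\pi i(\nu+1/2)t}u(s,t)$ is holomorphic, and it is single valued on the double cover of the cylinder. It extends by $0$ over the ends asymptotic to the center. The component containing such an end is a non-constant proper holomorphic curve in $B(r/2)$ through $0$. Its area is at least $\pi r^2/4$, so
\begin{equation*}
E(u)\ge\pi r^2/8>r^2/4 .
\end{equation*}
Thus the center and its dual basis element form a survivor of level $r^2/4$.

Now write $s=\pi|z|^2$. The determinant of $(d_z\phi_b^t)^{1,0}$ is $e^{2\pi inh't}(1+2\pi itsh'')$, so $|w_b-2nh'|<\frac12$. On $U$ we have $\rho=0$. Hence $\lambda=-\kappa\lambda_0+df$, where $\lambda_0$ is the radial primitive of $\omega$ and $f$ is bounded. The integral of $\lambda_0$ along a trajectory is $sh'$. So $I_b$ differs by a uniformly bounded amount from
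\begin{equation*}
g(s)=-2nh'+2\kappa sh'-2\kappa h.
\end{equation*}
We have $g(0)=\alpha_{r,\nu}$, $g(\pi r^2)=0$ and $g'=-2(n-\kappa s)h''\le-h''\le0$. Therefore $g\le g(0)$ and $g(0)\ge\int h''=\nu+\frac12$. This proves Lemma \ref{LB}.

\medskip
For large $\nu$, the degree of a survivor determines the position of an orbit.

\begin{Lem}\label{LL}
Let $R$ be a Hamiltonian on $M^m$ and let $s_1,\dots,s_m\in(0,r_0]$. Suppose that for every $\nu$ the Hamiltonian $(b_{s_1,\nu}\oplus\dots\oplus b_{s_m,\nu})*R$ is $(E,\alpha)$-persistent for some $E$ and some $\alpha\ge\sum_j\alpha_{s_j,\nu}-m$. Put $\Pi=\prod_jB(s_j)\subset\wt M^m$. Then there is $z\in\Pi$ with
\begin{equation*}
\phi_R(z)\in\Pi,\qquad I_R(z)\ge-Cm,
\end{equation*}
where $C$ is independent of $R$, $m$ and the $s_j$.
\end{Lem}
Put $b_j=b_{s_j,\nu}$ and $b=\bigoplus b_j$. Fix a compact set $\mathcal K\subset\wt M$ which contains $U$ and projects onto $M$. Lift the orbit given by Lemma \ref{LP} (1) so that its initial point $z'$ lies in $\mathcal K^m$, with $z_j'\in U$ whenever the projection of $z_j'$ lies in $U$. Put $z=\phi_b(z')\in\mathcal K^m$. The orbit is contractible, so $\phi_R(z)=z'$. By Lemma \ref{LI} (1),
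\begin{equation*}
I_R(z)\ge\sum_j\big(\alpha_{s_j,\nu}-I_{b_j}(z_j')\big)-(3n+1)m .
\end{equation*}
If $z_j'\in B(s_j)$, the $j$-th summand is at least $-C$ by Lemma \ref{LB}. Otherwise $I_{b_j}(z'_j)=0$ and the summand is at least $\nu$. The function $I_R$ is bounded on $\mathcal K^m$ and does not depend on $\nu$. So for large $\nu$ the second case cannot occur. Then $z'\in\Pi$, and $z\in\Pi$ because $\phi_b$ preserves $\Pi$. This proves Lemma \ref{LL}.

\section{Proof of the main theorems}
We begin with the winding estimate. We keep the point $x$ and the choices of Section 3. In Propositions \ref{P1} and \ref{P2}, $\kappa$ is arbitrary. The constants $C,c>0$ may depend on these choices and on $\gamma$, but not on $\psi$, $r$ or the number of scales.

\begin{Prop}\label{P1}
Let $\gamma$ be a smooth path in $M$ from $x$ to a point $y$. There is $C>0$ such that, for all $\psi\in\Symp(M,\omega)$ and $0<r\le\frac12$,
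\begin{equation*}
\int_\gamma\beta_\psi\le CL^2\log\frac1r+2\delta(CL)+2r\max_{V_r}|\beta_\psi| .
\end{equation*}
Here $L=L(\psi)$, and $V_r$ is the closed $r$-neighborhood of $\{x,y\}$.
\end{Prop}

A symplectic map cannot shrink a ball. To pass to a smaller scale, we add a factor $M$ which contains a smaller ball, and exchange the two factors locally. A local exchange of factors is used for a different purpose in \cite{BHS}.

\medskip\noindent\emph{Step 1: passing between scales.}
Choose a Hamiltonian $F_0$ on $M$ with $\phi_{F_0}^t(x)=\gamma(t)$, and put $\theta=\phi_{F_0}$. We lift $\gamma$ and this flow to $\wt M$, with $\gamma$ starting at the center of $U$. Put
\begin{equation*}
r_j=2^{-j}r_0,\qquad B_j=B(r_j),\qquad E_j=r_j^2/4 .
\end{equation*}
Choose $1\le N\le C\log(1/r)$ so that the radii of $B_N$ and their images under $\theta$ have length at most $r$. We use coordinates $(z_0,\dots,z_N)$ on $M^{N+1}$, and regard $F_0$ as a function of $z_0$.

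The unitary flow on $\mathbb C^n\times\mathbb C^n$ which rotates $(a,a')$ to $(a',-a)$ in time one has a quadratic Hamiltonian. Multiply this Hamiltonian by a radial function which equals $1$ up to radius $3$ and has support in the open ball of radius $4$. Call the product $F$. Its flow preserves the radius and is the same rotation up to radius $3$. For $1\le j\le N$ define
\begin{equation*}
F_j^x=r_j^2F(z_0/r_j,z_j/r_j),\qquad F_j^y(z_0,z_j)=F_j^x(\theta^{-1}z_0,z_j),
\end{equation*}
extended by zero. The time-one map of $F_j^x$ sends $B_{j-1}\times B_j$ to $B_j\times B_{j-1}$. For $0\le j\le N$ put
\begin{equation*}
P_j=F_0*F_1^y*\dots*F_j^y,\qquad Q_j=F_1^x*\dots*F_j^x,
\end{equation*}
with $Q_0=0$. By induction, every $z\in\Pi=B_0\times\dots\times B_N\subset\wt M^{N+1}$ satisfies
\begin{equation}\label{land}
\phi_{P_N}(z)_0\in\theta(B_N),\qquad\phi_{Q_N}(z)_0\in B_N .
\end{equation}

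\medskip\noindent\emph{Step 2: smoothing.}
For small $\varepsilon$, choose a smooth kernel $k_\varepsilon(a,a')\ge0$ on $M\times M$, supported where $\mathrm{dist}(a,a')\le\varepsilon$, with $\int k_\varepsilon\,da'=1$ and $\int|\nabla_a^ik_\varepsilon|\,da'\le C\varepsilon^{-i}$ for $i=1,2$. If $f$ is $\ell$-Lipschitz, then $f_\varepsilon(a)=\int k_\varepsilon(a,a')f(a')da'$ satisfies
\begin{equation}\label{moll}
|f_\varepsilon-f|\le\varepsilon\ell,\qquad|df_\varepsilon|\le C\ell,\qquad|\nabla df_\varepsilon|\le C\ell/\varepsilon .
\end{equation}

Let $\Psi$ act by $\psi$ on $z_0$ and trivially on the other coordinates. Let $\mathsf F$ be one of $F_j^x,F_j^y$, or $F_0$ if $j=0$. Then $|\mathsf F|\le Cr_j^2$, $|d\mathsf F|\le Cr_j$ and $|\nabla d\mathsf F|\le C$. As functions of $z_0$, the function $\mathsf F\circ\Psi^{-1}$ is $CLr_j$-Lipschitz and, for $j\ge1$, its $z_j$-derivative is $CL$-Lipschitz. Smooth $\mathsf F\circ\Psi^{-1}$ in the variable $z_0$ only, with $\varepsilon=cr_j/L$, and call the result $G$. Note that $L\ge1$. If $c$ is small enough, \eqref{moll} gives
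\begin{equation}\label{G}
\begin{gathered}
|G\circ\Psi-\mathsf F|<E_j/16,\\
|G|\le Cr_j^2,\qquad|dG|\le CLr_j,\qquad|\nabla dG|\le CL^2 .
\end{gathered}
\end{equation}
For $j\ge1$, the $z_j$-derivative of $G$ is at most $Cr_j$, and $G$ vanishes unless $z_j\in B(4r_j)\subset U$. Put $\wh{\mathsf F}=G\circ\Psi$. Define $\wh P_j$ and $\wh Q_j$ by replacing each $\mathsf F$ in $P_j$ and $Q_j$ by $\wh{\mathsf F}$.

\medskip\noindent\emph{Step 3: finding a trajectory.}
Fix $\nu$ and write $b_j=b_{r_j,\nu}$, $\alpha_j=\alpha_{r_j,\nu}$. On $M^{j+1}$ consider
\begin{equation*}
R_j=P_j*\wh P_j^{\,-}*\wh Q_j*Q_j^-,\qquad H_j=(b_0\oplus\dots\oplus b_j)*R_j .
\end{equation*}
We claim that $H_j$ is $(E_{j+1},\alpha)$-persistent for some $\alpha$ within $j+1$ of $\alpha_0+\dots+\alpha_j$.

The Hamiltonian $b_0*F_0*F_0^-$ is $(E_0,\alpha_0)$-persistent by Lemma \ref{LB} and Lemma \ref{LP} (2). So the case $j=0$ follows from \eqref{G} and Lemma \ref{LP} (4). Suppose that the claim holds for $j-1$. By Lemma \ref{LB} and Lemma \ref{LP} (3), $H_{j-1}\oplus b_j$ is persistent at level $E_j$. It is equivalent to
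\begin{equation*}
(b_0\oplus\dots\oplus b_j)*P_{j-1}*F_j^y*\underline{(F_j^y)^-}*\wh P_{j-1}^{\,-}*\wh Q_{j-1}*\underline{F_j^x}*(F_j^x)^-*Q_{j-1}^- .
\end{equation*}
Putting hats on the two underlined terms gives $H_j$. By \eqref{G}, this changes the Hamiltonian by less than $E_j/8$ in the norm of Lemma \ref{LP} (4). Since $E_j/4=E_{j+1}$, the claim follows.

The Hamiltonian $R_N$ does not depend on $\nu$. Lemma \ref{LL} now gives $z\in\Pi$ with $\phi_{R_N}(z)\in\Pi$ and
\begin{equation}\label{lower}
I_{R_N}(z)\ge-CN .
\end{equation}

\medskip\noindent\emph{Step 4: estimating $I_{R_N}$.}
Write $R_N=P_N*(K\circ\Psi)*Q_N^-$, where $K$ is a concatenation of the functions $G$ and their reverses. This divides the trajectory of $z$ into three pieces. In the first and last pieces, the total length traveled by all coordinates is at most $C\sum r_j\le C$, inside a fixed compact subset of $\wt M$. By Lemma \ref{LI} (3), these pieces contribute $O(N)$ to $I$.

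Let $\tau$ be the $z_0$-component of the middle piece. By \eqref{land}, it runs from a point $q\in\theta(B_N)$ to a point $p\in B_N$. Its image under $\psi$ is the $z_0$-component of a trajectory of $K$, so this image has length at most $CL\sum r_j\le CL$. The other components stay in $U$ and have bounded total length. By \eqref{G} and Lemma \ref{LI} (3), $|w_K|\le CNL^2$ and $\int\max|K_t|dt\le C$. Parts 1 and 2 of Lemma \ref{LI} therefore give
\begin{equation}\label{upper}
I_{R_N}(z)\le\int_\tau(\beta_\psi-2\lambda)+CNL^2 .
\end{equation}
Let $\gamma'$ be the path from $p$ to $q$ which consists of a radial segment in $B_N$, the lift of $\gamma$, and the $\theta$-image of a radial segment. Then $\gamma'$ followed by $\tau$ is a loop in $\wt M$. Its image under $\wt\psi$ has length at most $CL$, and $|\int_{\gamma'}\lambda|\le C$. Combining \eqref{loop}, \eqref{lower} and \eqref{upper}, we obtain
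\begin{equation*}
\int_{\gamma'}\beta_\psi\le CNL^2+2\delta(CL).
\end{equation*}
The two end segments of $\gamma'$ have length at most $r$ and project into $V_r$. This completes the proof of Proposition \ref{P1}.

\medskip
Near a fixed point, the last term in Proposition \ref{P1} is bounded once $r$ is polynomially small in the order of iteration.

\begin{Lem}\label{LF}
Let $z$ be a fixed point of $\psi\in\Symp(M,\omega)$ such that all eigenvalues of $d_z\psi$ have modulus one. Then there are $C,c>0$ such that, for all $k\ge1$, $|\beta_{\psi^k}|\le Ck^{6n+1}$ on the ball of radius $ck^{-6n-1}$ around $z$.
\end{Lem}
Work in a chart centered at $z$ and put $A=d_z\psi$. Since $\|A^j\|\le C(1+j)^{2n-1}$, the norm
\begin{equation*}
|v|_k=\sum_{j\ge0}(1+1/k)^{-j}|A^jv|
\end{equation*}
satisfies $|v|\le|v|_k\le W|v|$ with $W=Ck^{2n}$, and $|Av|_k\le(1+1/k)|v|_k$. For small $c$, on the convex set $\{|a|_k\le c/(kW)\}$ the operator norm of $d_a\psi$ with respect to $|\cdot|_k$ is at most $1+2/k$. So an orbit starting at $|a|\le ce^{-2}/(kW^2)$ stays in this set for $k$ steps. Along it, every product of at most $k$ consecutive differentials has Euclidean norm at most $e^2W$. By the chain rule, the second derivative of $\psi^k$ at $a$ is a sum of $k$ terms of size at most $CW^3$. Finally, $|\beta_{\psi^k}|\le C|\nabla d\psi^k|$ by \eqref{norms}. This proves Lemma \ref{LF}.

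\medskip
We now prove Theorems \ref{T1} and \ref{T3}. Let $H$ be a $1$-periodic Hamiltonian on $\wt M$ which generates the lift of a symplectic isotopy from $\Id$ to $\psi$. We first show that \eqref{main} holds whenever $\phi_H$ has fixed points $\wt x,\wt y\in\wt M$ with
\begin{equation}\label{gap}
a=\wh\mu(\wt x)-\wh\mu(\wt y)>0 .
\end{equation}
From now on, constants may depend on $\psi$. Let $x,y$ be the projections of $\wt x,\wt y$. If $d_x\psi$ or $d_y\psi$ has an eigenvalue off the unit circle, then $\Gamma_k=\Gamma_k(\psi)$ grows exponentially and \eqref{main} is clear. Otherwise, make the choices of Section 3 at $x$, and let $\gamma$ be the projection of a path $\wt\gamma$ from $\wt x$ to $\wt y$.

The Hamiltonian $H^{(k)}_t=kH_{kt}$ generates $\phi_H^k$, and passing to it multiplies $\wh\mu$ by $k$. Parts 4 and 5 of Lemma \ref{LI} give
\begin{align*}
ka-2n&\le I_{H^{(k)}}(\wt x)-I_{H^{(k)}}(\wt y)\\
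&=\int_\gamma\beta_{\psi^k}+2\Big(\int_{\phi_H^k\wt\gamma}\lambda-\int_{\wt\gamma}\lambda\Big)\le\int_\gamma\beta_{\psi^k}+2\delta(C\Gamma_k).
\end{align*}
The last inequality holds because the two paths have the same endpoints. Apply Proposition \ref{P1} to $\psi^k$ with $r=ck^{-6n-1}$, and use Lemma \ref{LF} at $x$ and $y$. We get
\begin{equation*}
ka\le C\Gamma_k^2\log k+4\delta(C\Gamma_k)\qquad(k\ge2),
\end{equation*}
which is \eqref{main}.

This proves the first assertion of Theorem \ref{T3}. If $c_1|_{\pi_2(M)}=0$, take $\kappa=0$. For non-degenerate $H$, Floer homology is then $\mathbb Z$-graded and non-zero in degrees $\pm n$ \cite{HS}, so there are orbits with $\mu_{CZ}=\pm n$. Non-degenerate orbits satisfy the strict inequality $|\mu-\mu_{CZ}|<n$ \cite{SZ}. Hence the two mean indices have opposite signs, and Theorem \ref{T3} follows.

Let $\kappa<0$. If $\psi\ne\Id$ is Hamiltonian, the orbits of Lemma \ref{LS} satisfy
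\begin{equation*}
\wh\mu(z)-\wh\mu(w)\ge2|\kappa|\big(A_H(z)-A_H(w)\big)>0,
\end{equation*}
so \eqref{gap} holds. If $\psi$ is not Hamiltonian, we compare two lifts of one fixed point, as Polterovich does. Choose an isotopy under which a fixed point $x$ traces a contractible loop. Its flux is non-zero, so there is a loop $\gamma$ at $x$ with $\langle\Flux,\gamma\rangle>0$. Lift $\gamma$ to a path from $\wt x$ to $\wt y$. Both endpoints are fixed by the lift of $\psi$, and their orbits differ by a deck transformation. With corresponding cappings, their mean indices agree and $A_H(\wt x)-A_H(\wt y)=\langle\Flux,\gamma\rangle$. So \eqref{gap} holds again.

This proves \eqref{main} in the setting of Theorem \ref{T1}. It cannot hold along a subsequence on which $\Gamma_k$ is bounded, so $\Gamma_k\to+\infty$. If $\delta(\ell)=O(\ell^2)$, it reads $k\le C\Gamma_k^2\log k$. The proof of Theorem \ref{T1} is complete.

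\medskip
Without fixed points, Lemma \ref{LF} is not available. For closed curves we have the following substitute for Proposition \ref{P1}.

\begin{Prop}\label{P2}
Let $\gamma$ be a smooth loop based at $x$. There is $C>0$ such that every $\psi\in\Symp(M,\omega)$ satisfies
\begin{equation*}
\int_\gamma\beta_\psi\le CL^4+2\delta(CL),\qquad L=L(\psi).
\end{equation*}
\end{Prop}
Every point of $M$ can be moved to $x$ by a symplectomorphism from a fixed $C^2$-bounded family. By \eqref{defect}, composing $\psi$ on the left with such a map changes $\int_\gamma\beta_\psi$ by $O(L)$. It changes $L$ by a bounded factor. So we may assume $\psi(x)=x$.

Choose a Hamiltonian $F$ which moves $x$ along $\gamma$ and whose time-one map is the identity on a ball $B(r_*)$, $r_*\le r_0$. To obtain it, follow $F_0$ by a Hamiltonian isotopy which fixes $x$ and undoes the germ of $\phi_{F_0}$ at $x$. Such an isotopy exists by rescaling the germ to its linear part and using the connectedness of $\mathrm{Sp}(2n)$. Put $r=r_*/L$, so that $\psi^{-1}(B(r))\subset B(r_*)$. Smooth $K=F\circ\psi^{-1}$ with $\varepsilon=cr^2/L$. By \eqref{moll}, we get a function $G$ with
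\begin{equation*}
|G-K|<r^2/32,\qquad|dG|\le CL,\qquad|\nabla dG|\le CL^4 .
\end{equation*}
Put $R=K*G^-$. The Hamiltonian $b_{r,\nu}*K*K^-$ is equivalent to $b_{r,\nu}$. So Lemmas \ref{LP} and \ref{LB} show that Lemma \ref{LL} applies to $R$, with $m=1$. We obtain $z\in B(r)\subset\wt M$ with $\phi_R(z)\in B(r)$ and $I_R(z)\ge-C$.

The trajectory of $z$ has length at most $CL$ and can be closed by a segment in $B(r)$. Hence its $\lambda$-integral is at most $\delta(CL)+C$ in absolute value. The $F$-trajectory $\gamma'$ of $\psi^{-1}(z)$ is a loop in $M$. Parts 1--3 of Lemma \ref{LI} give
\begin{equation*}
-C\le I_R(z)\le-\int_{\gamma'}\beta_\psi+CL^4+2\delta(CL).
\end{equation*}
The $F$-trajectories of the points on the segment from $x$ to $\psi^{-1}(z)$ form an annulus of bounded area between $\gamma$ and $\gamma'$. Since $|d\beta_\psi|\le CL^2$ by Lemma \ref{LI} (5), the integrals over $\gamma$ and $\gamma'$ differ by at most $CL^2$. This proves Proposition \ref{P2}.

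\medskip
Finally, we prove Theorem \ref{T2}. Choose a symplectic isotopy $\{\psi^t\}$ from $\Id$ to $\psi$. The fixed points which trace contractible loops form a Nielsen class. By homotopy invariance, its index is $\chi(M)$ (see \cite{Ji}). So it is non-empty if $\chi(M)\ne0$, and part 1 follows from Theorem \ref{T1}.

In parts 2 and 3, Theorem \ref{T1} allows us to assume that $\psi$ is not Hamiltonian. Choose a loop $\gamma$ with $a=\langle\Flux(\{\psi^t\}_{0\le t\le1}),\gamma\rangle>0$. By \eqref{fluxeq} and Proposition \ref{P2},
\begin{equation}\label{last}
2|\kappa|ak\le C\Gamma_k^4+2\delta(C\Gamma_k)+2\int_{Z_k}\sigma .
\end{equation}
If $\sigma$ is exact, the last two terms are $O(\Gamma_k)$ by Stokes' theorem. This gives part 2.

For part 3, suppose that $\Gamma_{k_i}$ is bounded for a sequence $k_i\to\infty$. By the Arzel\`a--Ascoli theorem, we may assume that the $C^0$-distance between $\psi^{k_i}$ and $\psi^{k_1}$ is less than half the injectivity radius. Follow the isotopy from $\psi^{k_1}$ to $\psi^{k_i}$, and return along shortest geodesics. This is a loop of maps $M\to M$ based at a diffeomorphism. The loop traced by a point therefore represents a central element of $\pi_1(M)$, which has finite order by assumption.

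It follows that the torus traced by $\gamma$ has a finite cover on which one generator is contractible in $M$. This cover is homologous to a sphere, so the torus has $\sigma$-area zero. The geodesic part of the torus has bounded area, because the loops $\psi^{k_i}\gamma$ have bounded length. Hence $\int_{Z_{k_i}}\sigma$ is bounded. This contradicts \eqref{last} for large $i$, and the proof of Theorem \ref{T2} is complete.

\end{document}
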